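\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbf G}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathsf X}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fc}{\mathfrak c}
\newcommand{\hr}{\mathfrak h^*_{\mathrm{reg}}}
\newcommand{\Ot}{\widetilde{\mathscr O}}
\newcommand{\ZF}{Z_{\mathrm{Fr}}}
\newcommand{\Wh}{\mathsf{Wh}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
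\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Simple supermodules in large characteristic]{Simple modules over the Lie superalgebras of algebraic supergroups: independence of $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be an algebraic supergroup over $\mathbb Z$ whose even part is split reductive. We prove that in large characteristic $p$ the number and the dimensions of the simple supermodules over its Lie superalgebra, for all $p$-characters, are given by a finite table which does not depend on $p$. The dimensions are polynomials in $p$ and a weight. The relevant entry of the table is selected by finitely many linear inequalities and polynomial equations with integer coefficients. The result covers all Chevalley supergroups of classical type, and makes no assumption of typicality.
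\end{abstract}

\maketitle

\section{Introduction}

We work over $\mathbb Z$, and over algebraically closed fields $k$ of large characteristic~$p$.

Let $\G$ be an algebraic supergroup over $\mathbb Z$ in the sense of Masuoka and Shibata \cite{MS}. By their equivalence theorem, $\G$ amounts to a \emph{Harish-Chandra pair} $(G,\g)$, formed by the algebraic group $G=\G_{ev}$ and the Lie superalgebra $\g=\g_0\oplus\g_1$ of $\G$. We suppose that $G$ is split reductive. The general linear, queer and periplectic supergroups are examples, and so are the Chevalley $\mathbb Z$-supergroups of classical type \cite{FG}, \cite[Section 6]{MS}. One reason for constructing such $\mathbb Z$-forms is that they give a Lie superalgebra $\g_k$ in every characteristic at once. The basic problem is then to find the simple $\g_k$-supermodules, and to see how they vary with $p$.

For $\g_1=0$ and large $p$ this problem has been solved. Every simple module has a \emph{$p$-character} $\chi\in\g_{0,k}^*$. Andersen, Jantzen and Soergel \cite{AJS} proved independence of $p$ for $\chi=0$. The general case is reduced to nilpotent $\chi$ by the theorem of Kac and Weisfeiler; see \cite{FP}. For nilpotent $\chi$, Bezrukavnikov, Mirkovi\'c and Rumynin \cite{BMR} showed that the dimensions are polynomial in the weight. Bezrukavnikov and Mirkovi\'c \cite{BM} then proved Lusztig's conjectures for large $p$, so that these polynomials depend on $p$ in a uniform way.

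Much less is known when $\g_1\neq0$. Wang and Zhao proved a divisibility theorem and a reduction to nilpotent $\chi$ for the basic classical Lie superalgebras \cite{WZ1}. For $\mathfrak q(n)$ they left the reduction as a conjecture, and treated $\mathfrak q(2)$ in detail \cite{WZ2}. The case of $\mathfrak p(3)$ was recently settled by Ren \cite{Ren}. For $\chi=0$ and for $\G$-supermodules there are classifications by highest weights, tensor product theorems and results on typical weights; see for instance \cite{BK,Sh1,Sh2}. We know of no published result which controls the dimensions for arbitrary $\chi$ and arbitrary rank.

Our main result, Theorem \ref{thm:main}, proves independence of $p$ for all $\G$ as above and all $\chi$. Up to finitely many choices, a $p$-character together with a central character of $\g_{0,k}$ is given by a \emph{parameter} $x=(p,\lambda,\zeta)$. Here $\lambda$ is a weight in the fundamental alcove of a Levi subgroup, and $\zeta$ is a character of the center of its Lie algebra. To $x$ corresponds a finite set $\Irr(x)$ of simple supermodules, and these sets exhaust the simple supermodules up to conjugation and parity. We divide the parameters into finitely many classes, by the signs of finitely many linear forms in $(p,\lambda)$ and by the vanishing in $k$ of finitely many polynomials in $(\lambda,\zeta)$, all with integer coefficients. For each class we obtain polynomials $\mathsf d_1,\dots,\mathsf d_r$ with rational coefficients such that
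\[
\Irr(x)=\{S_1,\dots,S_r\},\qquad \dim S_j=\mathsf d_j(p,\lambda)
\]
for every $x$ in the class with $p$ large. The Cartan matrix of $\Irr(x)$ is constant on the class, too. Polynomial conditions cannot be avoided; see Remark \ref{rem:nonlinear}. The table is defined by computations over $\C$, but we obtain neither a closed formula for its entries nor an explicit bound on $p$.

We regard a supermodule as a $\g_0$-module $N$ with an operator $\g_1\otimes N\to N$. On induced supermodules this operator is a natural transformation between tensoring functors; compare \cite{CCM} in characteristic zero. To find the composition factors one needs to know the transformation itself, so the numerical results of \cite{BM} do not suffice. We describe the $\g_0$-modules with a given nilpotent $p$-character by sheaves on the set of regular elements, in a way which is defined over $\mathbb Z[1/m]$. This part follows ideas of Bezrukavnikov and Riche \cite{BR}, developed further by Losev \cite{Lo}; we prove the version that we need. The new step is to locate the odd operator in this model. We do so by Kostant--Whittaker reduction \cite{Ko,BF}, which is given by the same formulas in all large characteristics.

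Section \ref{sec:prelim} fixes the parameters, and sets up a compactness argument. Section \ref{sec:bimod} treats translation bimodules and their Whittaker reduction. The model for nilpotent $p$-characters is constructed in Section \ref{sec:model}. The main theorem is stated and proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{}\label{ss:notation}
We put $\ZZ=\mathbb Z[1/m]$, where $m$ will be replaced finitely many times by a multiple. A prime $p$ is \emph{large} if it exceeds a bound which depends only on finitely many data already chosen over $\ZZ$ or $\C$. For each $p$ we fix an algebraically closed field $k$ of characteristic $p$. We often omit base changes from the notation. A \emph{block} is the category of modules with a given generalized central character.

Let $H$ be a split, simply connected semisimple group, possibly trivial, with Lie algebra $\h=\mathfrak n^-\oplus\ft\oplus\mathfrak n$ and maximal torus $T$. We write $\X$, $\Phi$, $W$, $\rho$ for the weight lattice, the roots, the Weyl group and the half sum of the positive roots, and put $d=|\Phi|/2$. The groups $W_a=W\ltimes\mathbb Z\Phi\subset W_e=W\ltimes\X$ act on $\X$ by $w\bullet\mu=w(\mu+\rho)-\rho$ for $w\in W$, and $t_\eta\bullet\mu=\mu+p\eta$. The image in $W$ of $w\in W_e$ is $\bar w$. For large $p$,
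\begin{equation}\label{eq:link}
\mu'\in W_e\bullet\mu\ \text{ and }\ \mu'-\mu\in\mathbb Z\Phi\quad\text{imply}\quad\mu'\in W_a\bullet\mu.
\end{equation}

Let $S_a$ be the set of simple reflections of $W_a$. The wall of $s\in S_a$ is defined by a function $a_s(\mu)$, which is $\langle\mu+\rho,\alpha^\vee\rangle$ for a simple root $\alpha$, or $p-\langle\mu+\rho,\beta^\vee\rangle$ for the highest coroot $\beta^\vee$ of a component. Let $C$ (resp., $\overline C$) be the set of weights where all $a_s$ are positive (resp., non-negative). Let $\Omega\subset W_e$ be the stabilizer of this alcove. For $\mu\in\overline C$, the stabilizer $W_\mu$ of $\mu$ in $W_a$ is identified, by \eqref{eq:link}, with the stabilizer of $\mu+\rho\in\ft^*_k$ in $W$. We let $D_\nu$ denote the simple $H$-module with extreme weight $\nu$. For fixed $\nu$ and large $p$ it is the reduction of a $\ZZ$-form.

\subsection{}\label{ss:operator}
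Let $(G,\g)$ be the Harish-Chandra pair of $\G$ \cite[Theorem 4.22]{MS}, with $G$ split reductive. Put $E=\wedge(\g_1)$. By \cite[Proposition 3.4]{MS}, antisymmetrization gives a $G$-equivariant isomorphism $E\otimes U(\g_0)\simeq U(\g)$ of right $U(\g_0)$-modules over $\ZZ$. So for a purely even $\g_0$-module $M$ we have
\[
I(M):=U(\g)\otimes_{U(\g_0)}M=E\otimes M .
\]
Let $V=\g_1\oplus\ZZ^2$. We let the two additional basis vectors, which are $G$-invariant, act on $I(M)$ as the identity and the parity involution. The action $V\otimes E\otimes M\to E\otimes M$ is then given, for all $M$, by one element
\[
a\in\big(\Hom(V\otimes E,E)\otimes U(\g_0)\big)^G .
\]
A \emph{$V$-module} is a module $N$ given a module map $V\otimes N\to N$. The subquotients of the supermodule $I(M)$ and the even maps between them are the same as those of the $V$-module $E\otimes M$.

\subsection{}\label{ss:param}
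A simple $\g_k$-supermodule is finite-dimensional, and has a $p$-character $\chi$: each $y^p-y^{[p]}$, $y\in\g_{0,k}$, acts as $\chi(y)^p$. We write $U_\chi$ for the reduced enveloping algebras.

Let $L$ be a standard Levi subgroup of $G$, and $\fl\oplus\fu$ the standard parabolic subalgebra. Let $H$ be the simply connected cover of the derived group of $L$, so that $\fl=\fz\oplus\h$ over $\ZZ$, with $\fz$ the center. Let $e\in\h^*_{\ZZ}$ be nilpotent.

\begin{definition}
A \emph{parameter} for $(L,e)$ is a triple $x=(p,\lambda,\zeta)$, where $\lambda\in\overline C$, and $\zeta\in\fz_k^*$, extended by zero on $\h$, satisfies $\zeta(\alpha^\vee)\notin\mathbb F_p$ for all roots $\alpha$ of $G$ outside $L$.
\end{definition}

The parameter defines a $p$-character $\chi$. It equals $e$ on $\h$, vanishes on the root spaces outside $L$, and satisfies $\chi(z)^p=\zeta(z)^p-\zeta(z^{[p]})$ on $\fz$. The semisimple part of $\chi$ has centralizer $\fl$. The Kac--Weisfeiler theorem \cite[Theorem 3.2]{FP} states that
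\[
\Ind_\chi M=U_\chi(\g_0)\otimes_{U_\chi(\fl\oplus\fu)}M
\]
is an equivalence from $U_\chi(\fl)$-modules to $U_\chi(\g_0)$-modules. It multiplies dimensions by $p^{\dim\fu}$. The \emph{block of $x$} consists of the $U_\chi(\fl)$-modules on which $\fz$ acts by $\zeta$ and $\h$ has generalized central character $\lambda$. We use the same name for its image under $\Ind_\chi$.

\begin{definition}
$\Irr(x)$ is the set of isomorphism classes of simple $U_\chi(\g)$-supermodules whose even part has a non-zero component in the block of $x$.
\end{definition}

By the Jordan decomposition and the finiteness of the number of nilpotent orbits, finitely many pairs $(L,e)$ account for all $G(k)$-orbits of $p$-characters, for all large $p$. Hence every simple supermodule lies in some $\Irr(x)$, up to conjugation and parity shift.

\subsection{}\label{ss:types}
Fix $(L,e)$. A \emph{condition} is one of the following:
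\begin{itemize}
\item a polynomial in the coordinates of $(\lambda,\zeta)$ with integer coefficients, whose \emph{value} at $x$ records whether it vanishes in $k$;
\item an affine-linear form in $(p,\lambda)$ with integer coefficients, whose \emph{value} at $x$ is its sign $+$, $0$ or $-$.
\end{itemize}
The values at $x$ of all conditions form a point in a product of finite sets. A \emph{type} is a point in the closure of the set of such points; the types form a compact space. A type $\tau$ is \emph{infinite} if it assigns the value $+$ to $p-n$ for every $n$. A statement holds \emph{near} $\tau$ if it holds for all parameters which agree with $\tau$ on some finite set of conditions.

\begin{lemma}\label{lem:compact}
Suppose that for every infinite type $\tau$, a statement $\mathcal P_\tau$ holds near $\tau$. Then there are a finite set of conditions and a bound on $p$ such that, above the bound, one and the same $\mathcal P_\tau$ holds on each class of parameters with equal values.
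\end{lemma}
\begin{proof}
Finitely many of the neighborhoods cover the compact set of infinite types. The complement of their union is compact and contains no infinite type, so $p$ is bounded on it.
\end{proof}

Let $\tau$ be infinite. The polynomials which vanish at $\tau$ form a prime ideal which meets $\mathbb Z$ in $0$. We embed the quotient ring into $\C$, and obtain a point $(\lambda_\tau,\zeta_\tau)\in\ft^*_\C\times\fz_\C^*$. Let $\Lambda\subset\C$ be a finitely generated ring containing its coordinates. By Chevalley's theorem, for every $x$ near $\tau$ there is a homomorphism $\Lambda\to k$ which sends $(\lambda_\tau,\zeta_\tau)$ to $(\lambda,\zeta)$. Finitely many maps between finitely presented modules over $\C$, and finitely many identities between them, are defined over some such $\Lambda$. Their base changes to $k$ will be called their \emph{specializations}.

\section{Translation bimodules and Whittaker modules}\label{sec:bimod}

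In this section and the next we deal only with $H$. The base field $\mathbb F$ is $\C$, or $k$ with $p$ large. Over $k$ all weights lie in $\X$, while over $\C$ they are arbitrary elements of $\ft^*$.

\subsection{}\label{ss:completions}
Let $U=U(\h)$ and $Z=U^H=\mathbb F[\ft^*]^W$; a weight $\mu$ has central character $\mu+\rho$. Put $\fc=\ft^*/W$. Over $k$, we identify the Frobenius center $\ZF$ with $k[\h^*]$, letting $y\in\h_\ZZ$ correspond to $y^p-y^{[p]}$. The group $H$ acts on it through the Frobenius map, and its invariants $k[\fc]$ embed into $Z$ by $h\mapsto h^p-h$, $h\in\ft_\ZZ$.

Let $R$ be the completion of $\mathbb F[\ft^*]$ at $0$, with maximal ideal $\mathfrak m$. We identify $R$ with the completion at $\mu+\rho$, by
\[
h\mapsto\langle\mu+\rho,h\rangle-h\quad\text{over }\C,\qquad h\mapsto h^p-h\quad\text{over }k .
\]
The second rule agrees with the first modulo $\mathfrak m^p$. The completion $Z_\mu$ of $Z$ at $\mu$ becomes $R^{W_\mu}$, where $W_\mu$ is the stabilizer of $\mu+\rho$. Put $U_\mu=U\otimes_ZZ_\mu$. Over $k$, the $U_\mu$ are the direct factors of $U\otimes_{\ZF}A$, where
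\[
A=k[\h^*]\otimes_{k[\fc]}R^W ,
\]
so they are finite projective $A$-modules. Let $\hr\subset\h^*$ be the set of regular elements. We will use the following known facts.

\begin{theorem}\label{thm:azumaya}
Over $k$ the following hold.
\begin{enumerate}
\item $U_{-\rho}$ is an Azumaya algebra over $A$ of degree $p^d$ \cite[Proposition 5.2.1]{BMR}.
\item Over $\hr$, $U$ is an Azumaya algebra of degree $p^d$ over its center $\ZF\otimes_{k[\fc]}Z$ \cite{BrG}, \cite[Section 4]{BR}.
\end{enumerate}
\end{theorem}

\subsection{}\label{ss:letters}
For a finite-dimensional $H$-module $F$, we regard $F\otimes U_\mu$ as an equivariant bimodule, with the diagonal left action. Its summand with left central character $\mu'$ is a $U_{\mu'}$-$U_\mu$-bimodule ${}_{\mu'}F_\mu$. It represents the functor $F\otimes-$ followed by the projection to the block $\mu'$. It is projective on both sides, and ${}_\mu(F^*)_{\mu'}$ represents the two-sided adjoint. The two actions of $R^W$ on it coincide. Over $k$ this holds since they come from $\ZF$. Over $\C$ it holds since $F\otimes U$ is annihilated by the ideal in $Z\otimes Z$ of the union of the graphs of the translations by the weights of $F$ \cite[Section 2]{BG}.

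We put $T_\mu^{\mu'}={}_{\mu'}(D_{\mu'-\mu})_\mu$, and write tensor products over the $U_\mu$ by juxtaposition. For a regular weight $\kappa$, let $\mathcal B_\kappa$ be the monoidal category of summands of the bimodules ${}_\kappa F_\kappa$, with equivariant maps. The maps $F\otimes U_\kappa\to F'\otimes U_\kappa$ form the finite $R$-module $(\Hom(F,F')\otimes U)^H\otimes_ZR$.

Over $k$ we take $\kappa\in C$. The \emph{letters} are the elements of $S_a\cup\Omega$. For $s\in S_a$ we choose $\mu_s\in\overline C$ with stabilizer $\{1,s\}$.

Over $\C$, the \emph{chamber} of $\kappa$ is the set of $\mu\in\kappa+\X$ such that $\langle\mu+\rho,\alpha^\vee\rangle>0$ whenever $\langle\kappa+\rho,\alpha^\vee\rangle$ is a positive integer. The \emph{letters} are the reflections $s$ in its walls, and the $\omega\in W$ such that $\omega\bullet\kappa$ lies in the chamber. We choose $\mu_s\in\kappa+\X$ in the closed chamber with stabilizer $\{1,s\}$; in our application such weights will be given.

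In both cases we put
\[
\Theta_s=T_{\mu_s}^\kappa T_\kappa^{\mu_s},\qquad \Theta_\omega=T_\kappa^{\omega\bullet\kappa}.
\]
Let $B_s=R\otimes_{R^{\bar s}}R$, and let $B_\omega$ be the $R$-bimodule of functions on the graph $\{(\pi,\bar\omega\pi)\}$. For a word $u$ in the letters, $\Theta_u$ and $B_u$ denote the corresponding tensor products.

\begin{prop}\label{prop:BG}
Over $\C$, every object of $\mathcal B_\kappa$ is a summand of a finite direct sum of objects $\Theta_u$.
\end{prop}
\begin{proof}
Choose a Borel subalgebra for which $\kappa+\rho$ is dominant, and let $M$ be the Verma module with $\rho$-shifted highest weight $\kappa+\rho$. For $X,Y\in\mathcal B_\kappa$ the module $XM$ is projective in category $\mathcal O$, and
\[
\Hom(X,Y)\otimes_R\C\simeq\Hom(XM,YM)
\]
by \cite[Theorem 3.5]{BG}. The dominant Verma modules of the blocks of $\mathcal O$ that meet $XM$ are among the $\Theta_\omega M$. Every indecomposable projective in these blocks is a summand of a module obtained from them by applying the $\Theta_s$; see \cite[Chapter 7]{Hu}. So $XM$ is a summand of $X'M$, with $X'$ a sum of words. Lift the two maps to $X\to X'\to X$. The composite is the identity modulo $\mathfrak m$, and hence is invertible.
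\end{proof}

\subsection{}\label{ss:generic}
Let $K$ be an algebraic closure of the fraction field of $R$, and $\pi\in\ft^*(R)$ the tautological point. Extended by zero on the root spaces, $\pi$ is a regular semisimple point of $\h^*(K)$ with stabilizer $T$.

Suppose $\mathbb F=k$. Let $\tilde\pi\in\ft^*\otimes\mathfrak m$ solve $\tilde\pi^p-\tilde\pi=\pi$. For $\mu\in\X$ let $\Delta(\mu)$ be the baby Verma module over $K$ with highest weight $\mu+\tilde\pi$. We grade it by $\X$, with top degree $\mu$. It is simple of dimension $p^d$, and $\ZF$ acts on it through $\pi$. The reduced enveloping algebra at $\pi$ is semisimple. As an ungraded module, $\Delta(\mu)$ depends exactly on $\mu$ modulo $p$, and $\Delta(\mu+p\eta)$ is $\Delta(\mu)$ with its grading shifted by $p\eta$. We have $F\otimes\Delta(\mu)=\bigoplus_\nu\Delta(\mu+\nu)^{\dim F_\nu}$.

For $w\in W_e$ and $\mu\in\overline C$, the ring $Z_\mu\subset R$ acts on $\Delta(w\bullet\mu)$ through the point $\bar w^{-1}\pi$. By \eqref{eq:link} and \cite[Lemma II.7.7]{J},
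\begin{equation}\label{eq:translate}
T_\kappa^\mu\Delta(w\bullet\kappa)=\Delta(w\bullet\mu),\qquad
T_\mu^\kappa\Delta(w\bullet\mu)=\bigoplus_{z\in W_\mu}\Delta(wz\bullet\kappa).
\end{equation}

\subsection{}\label{ss:whittaker}
Fix a non-degenerate character $\psi$ of $\mathfrak n$ and a Kostant slice $\Sigma\subset\psi+\mathfrak n^\perp$, both over $\ZZ$. Thus $\Sigma\subset\hr$ and $\Sigma\simeq\fc$. Put
\[
\mathcal W=U\otimes_{U(\mathfrak n)}\psi\quad\text{over }\C,\qquad
\mathcal W=(U\otimes_{U(\mathfrak n)}\psi)\otimes_{\ZF}k[\Sigma]\quad\text{over }k .
\]
Over $\C$, a \emph{Whittaker module} is a module on which each $y-\psi(y)$, $y\in\mathfrak n$, is locally nilpotent. Over $k$, it is a module over $U\otimes_{\ZF}k[\Sigma]$.

In both cases $\End(\mathcal W)=Z$, and $\Hom(\mathcal W,-)$ is an equivalence from Whittaker modules to $Z$-modules. Over $\C$ this is due to Kostant \cite{Ko}; see also Skryabin's appendix to \cite{Pr}. Over $k$, the module $\mathcal W$ is free over $k[\Sigma]$ of rank $p^{d+\dim\ft}$. So it is Cohen--Macaulay, and hence projective of rank $p^d$, over the regular ring $Z$. By Theorem \ref{thm:azumaya} (2) it is therefore a splitting module, which proves the claim.

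The functor $F\otimes-$ preserves Whittaker modules. It is exact, and has an exact adjoint on both sides. So it is represented by the $Z$-bimodule $\Hom(\mathcal W,F\otimes\mathcal W)$, which is finite projective on both sides. Completing and taking summands, we get a functor
\[
\Wh(X)=\Hom(\mathcal W_{\mu'},X\mathcal W_\mu),\qquad \mathcal W_\mu=\mathcal W\otimes_ZZ_\mu ,
\]
on the summands $X$ of the bimodules ${}_{\mu'}F_\mu$. It is compatible with tensor products.

\begin{lemma}\label{lem:Wh}
\begin{enumerate}
\item Fix finitely many $H$-modules $F$ and equivariant maps between the $F\otimes U$, over $\ZZ$. For large $p$, the bimodules $\Hom(\mathcal W,F\otimes\mathcal W)$ over $k$, the induced maps and the tensor isomorphisms are the reductions of those in characteristic zero.
\item $\Wh(\Theta_\sigma)\simeq B_\sigma$ for every letter $\sigma$, over $\C$ and over $k$.
\end{enumerate}
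\end{lemma}
\begin{proof}
(1) In characteristic zero, $F\otimes\mathcal W$ is a finite direct sum of copies of $\mathcal W$, since finite projective modules over the polynomial ring $Z$ are free. In such decompositions all the maps in question are matrices over $Z$. The decompositions and the matrices are finite data, so they are defined over $\ZZ$. Reduce them modulo $p$, and apply $\otimes_{\ZF}k[\Sigma]$, which commutes with $F\otimes-$.

(2) The bimodule $\Wh(T_\kappa^\mu)$, where $\mu=\mu_s$ or $\omega\bullet\kappa$, is free as a right $R$-module. Its rank and its left action can be computed over $K$. Over $k$ we use \eqref{eq:translate}, since the generic point of $\Sigma$ is conjugate to $\pi$. Over $\C$ we use \cite[Lemma 7.5]{Hu} and \cite[Theorem 4.6]{Ko}; the latter says that tensoring a simple Whittaker module with $F$ shifts its central character by the weights of $F$, with their multiplicities. In both cases the rank is one, and $Z_\mu=R^{W_\mu}$ acts through its inclusion in $R$.

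For $\mu=\omega\bullet\kappa$, the identifications of $Z_\mu=Z_\kappa$ with $R$ at $\mu$ and at $\kappa$ differ by $\bar\omega$, and we get $B_\omega$. For $\mu=\mu_s$, adjunction gives $\Wh(T_\mu^\kappa)=\Hom_{R^{\bar s}}(R,R^{\bar s})\simeq R$. Hence $\Wh(\Theta_s)\simeq R\otimes_{R^{\bar s}}R$.
\end{proof}

\section{An integral model for nilpotent $p$-characters}\label{sec:model}

\subsection{}\label{ss:kernels}
We recall some facts which hold over $\ZZ$; see \cite{Ri}. The complement of $\hr$ has codimension at least two. The action map $H\times\Sigma\to\hr$ is smooth and surjective, and the centralizer group scheme over $\Sigma$ is smooth. The scheme $\widetilde\h=\hr\times_\fc\ft^*$ is the regular part of the Grothendieck resolution. It is smooth over $\ft^*$, and carries equivariant line bundles $\mathscr O(\eta)$, $\eta\in\X$. We normalize them so that $T$ acts by $\eta$ on the fiber at $(\pi,\pi)$. Let $\Ot$ be the direct image on $\hr$ of the structure sheaf of $\widetilde\h$.

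A \emph{kernel} is an $H$-equivariant $\Ot$-bimodule on $\hr$, central over the structure sheaf of $\hr$ and locally free of finite rank on both sides. Over a field we use the same word after the base change from $\fc$ to $\operatorname{Spec}R^W$, which we call \emph{completion}. The \emph{slice} of a kernel is its restriction to $\Sigma$; it is a bimodule over the functions on $\ft^*$, or over $R$.

Consider the fiber of a kernel at $(\pi,\pi)\in\widetilde\h$, taken for the left action. Suppose that it is a sum of lines, on each of which the right action is through a point $\bar w\pi$ and $T$ acts by a weight $\eta$. The set of the elements $\bar wt_\eta\in W_e$ will be called the \emph{spectrum} of the kernel. By equivariance, tensoring a line $(\bar w_1,\eta_1)$ with a line $(\bar w_2,\eta_2)$ gives $(\bar w_2\bar w_1,\eta_1+\bar w_1^{-1}\eta_2)$. So the spectrum of a tensor product is the product of the spectra, in the reverse order.

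\begin{lemma}\label{lem:descent}
Over a field, a map of kernels is determined by its slice. Suppose that the spectra of two kernels lie in a subset of $W_e$ on which $w\mapsto\bar w$ is injective. Then every bimodule map between their slices extends to a map of kernels.
\end{lemma}
\begin{proof}
By descent along $H\times\Sigma\to\hr$, the maps of kernels are the maps of slices which commute with the centralizer. The centralizer is flat and the slices are torsion free. So this may be checked over $K$, where the centralizer is conjugate to $T$. A bimodule map preserves the point $\bar w\pi$, and by assumption this point determines the weight $\eta$.
\end{proof}

We define a kernel $\mathcal R_\sigma$ over $\ZZ$ for each $\sigma\in S_a\cup\Omega$. For $\omega=\bar\omega t_\eta$, it is $\mathscr O(\eta)$ with its right action twisted by $\bar\omega$. For $s\in S_a$ we put
\[
\mathcal R_s=\mathscr O(\eta)\otimes_{\Ot^{\bar s}}\mathscr O(-\eta).
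\]
Here $\eta=0$ if $s\in W$, and $\langle\eta,\beta^\vee\rangle=-1$ if $s=t_\beta s_\beta$. Such an $\eta$ exists because $H$ is simply connected. The spectra are $\{\omega\}$ and $\{1,s\}$, respectively. Line bundles on $\ft^*$ are trivial, so the slice of $\mathcal R_\sigma$ is the graded bimodule $B_\sigma^\ZZ$ over $\ZZ[\ft^*]$ whose completion is $B_\sigma$. We fix these identifications, and define $\mathcal R_u$ and $B_u^\ZZ$ for words $u$ by tensor product.

\subsection{}\label{ss:K}
For words $u,v$, let $\mathcal K(u,v)$ be the module of all left $\Ot$-linear maps $\mathcal R_u\to\mathcal R_v$, equivariant or not. For nilpotent $e\in\h^*_\ZZ$, let
\[
\mathcal K_e(u,v)=\mathcal K(u,v)\otimes_{\ZZ[\h^*]}\ZZ_e
\]
be its fiber at $e$. These are the morphisms of a category $\mathcal K_e$. Tensoring on the left with the $\mathcal R_\sigma$, and with maps of kernels, is $\ZZ[\h^*]$-linear. So it acts on $\mathcal K_e$.

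\begin{lemma}\label{lem:basechange}
Fix words $u,v$. After enlarging $m$ the following hold.
\begin{enumerate}
\item $\mathcal K(u,v)$ is finitely generated over $\ZZ[\h^*]$, and its formation commutes with base change to $k$ and to $\C$.
\item The same is true of the graded $\ZZ[\ft^*]$-module of bimodule maps $B^\ZZ_u\to B^\ZZ_v$. If the letters of $u$ and $v$ lie in a subgroup of $W_e$ which injects into $W$, every such map extends to a map of kernels over $\ZZ$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The module consists of the sections of a vector bundle on $\hr$. So it is finitely generated and reflexive, and is the kernel of a map between finite free modules. By generic flatness its reduction modulo a large $p$ is again such a kernel, and hence is reflexive. A reflexive module equals the module of its sections over $\hr$.

(2) Use generic flatness again. Apply Lemma \ref{lem:descent} over $\mathbb Q$ to finitely many generators.
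\end{proof}

\subsection{}\label{ss:comparison}
We now work over $k$, with $\kappa\in C$. Let $U_e$ be the reduced enveloping algebra of $\h$ at $e$. The maximal ideal $R^W_+$ of $R^W$ acts as zero on $U_e$-modules. By Theorem \ref{thm:azumaya} (1), the block $-\rho$ of $U_e$ is $\End(\St)$ for a module $\St$ of dimension $p^d$. Put
\[
\Pi=T_{-\rho}^\kappa,\qquad Q_u=\Theta_u\Pi\,\St .
\]
The $Q_u$ are projective $U_e$-modules. The construction below is adapted from \cite[Sections 4 and 6]{BR}.

\begin{theorem}\label{thm:model}
There is a monoidal functor $\Loc$ from $\mathcal B_\kappa$ to completed kernels, with the following properties.
\begin{enumerate}
\item The slice of $\Loc$ is isomorphic to $\Wh$, as a monoidal functor.
\item For each letter $\sigma$, every isomorphism $\Wh(\Theta_\sigma)\simeq B_\sigma$ extends to an isomorphism from $\Loc(\Theta_\sigma)$ to the completion of $\mathcal R_\sigma$.
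\item For fixed $u,v$ and large $p$, such isomorphisms give
\[
\Hom_{U_e}(Q_u,Q_v)\simeq\mathcal K_e(u,v)\otimes k .
\]
This respects composition. The functor $\Theta_\sigma$ corresponds to $\mathcal R_\sigma\otimes-$, and a morphism $f$ between words acts as $\Loc(f)\otimes1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mathbb D=U_\kappa\otimes_AU_{-\rho}^{\mathrm{op}}$. For $X\in\mathcal B_\kappa$, the $\mathbb D$-module $X\Pi$ is projective over $U_\kappa$. It is then projective over $\mathbb D$, since $U_{-\rho}$ is separable over $A$. So $\Hom_{\mathbb D}(X\Pi,Y\Pi)$ is a finite projective $A$-module, and its formation commutes with base change. In particular its fiber at $e$ is $\Hom_{U_e}(X\Pi\,\St,Y\Pi\,\St)$.

Over the completion of $\hr$, $\mathbb D$ is an Azumaya algebra of degree $p^{2d}$ over $\Ot$. The module $\Pi$ is locally free over $\Ot$. The completion of $\widetilde\h$ is flat over $R$, and its fiber over $K$ is the orbit of $(\pi,\pi)$. So the rank of $\Pi$ can be computed at this point. By \eqref{eq:translate},
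\begin{equation}\label{eq:Pi}
\Pi\Delta(-\rho)=\bigoplus_{w\in W}\Delta(w\bullet\kappa),
\end{equation}
and only $w=1$ contributes at $(\pi,\pi)$. The rank is therefore $p^{2d}$. Thus $\Pi$ is a splitting module, and $\mathscr Hom_{\mathbb D}(\Pi,-)$ is an equivalence onto $\Ot$-modules over $\hr$. Define
\[
\Loc(X)=\mathscr Hom_{\mathbb D}(\Pi,X\Pi)|_{\hr}.
\]
The two actions of $R$ on $X$ make it an $\Ot$-bimodule. It is $H$-equivariant. The Lie algebra $\h$ acts on $\Pi$ and on $X\Pi$ by commutators, so it kills bimodule maps. Hence $H$ acts through its Frobenius quotient, which we identify with $H$. Since $Y\Pi\simeq\Pi\otimes_{\Ot}\Loc(Y)$ over $\hr$, the map $\phi\otimes\phi'\mapsto X(\phi')\circ\phi$ is an isomorphism
\[
\Loc(X)\otimes_{\Ot}\Loc(Y)\simeq\Loc(XY).
\]

(1) On $\Sigma$, the algebra $U_{-\rho}$ is split by $\mathcal W_{-\rho}$. Both $\Pi\mathcal W_{-\rho}$ and $\mathcal W_\kappa$ are then splitting modules for $U_\kappa$ over the local ring $R$, so they are isomorphic. Conjugating by one such isomorphism, we identify the slice of $\Loc(X)$ with $\Hom(\mathcal W_\kappa,X\mathcal W_\kappa)$. This is compatible with tensor products. By descent, it also shows that $\Loc(X)$ is locally free on both sides.

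(2) By \eqref{eq:Pi}, the fiber of $\Loc(\Theta_\sigma)$ at $(\pi,\pi)$ is
\[
\bigoplus_{w\in W}\Hom\big(\Delta(\kappa),\Theta_\sigma\Delta(w\bullet\kappa)\big),
\]
and the right action on the $w$-th summand is through $w^{-1}\pi$. By \eqref{eq:translate}, $\Theta_\sigma\Delta(w\bullet\kappa)$ is the sum of the $\Delta(wy\bullet\kappa)$, where $y$ runs over $\{1,s\}$ or $\{\omega\}$. Write $y=\bar yt_\eta$. This $y$ contributes only for $w=\bar y^{-1}$. It gives a line of degree $p\eta$, that is, of weight $\eta$ for the Frobenius quotient, with right action through $\bar y\pi$. So $\Loc(\Theta_\sigma)$ and $\mathcal R_\sigma$ have the same spectrum, and Lemma \ref{lem:descent} applies.

(3) Being projective over $A$, $\Hom_{\mathbb D}(\Theta_u\Pi,\Theta_v\Pi)$ equals its module of sections over $\hr$. By the equivalence above and by (2), this is the module of left $\Ot$-linear maps between the completions of $\mathcal R_u$ and $\mathcal R_v$. By Lemma \ref{lem:basechange} (1) and flatness of completion, it is $\mathcal K(u,v)\otimes_{\ZZ[\h^*]}A$. Take the fiber at $e$. The compatibilities follow from the definition of the monoidal structure.
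\end{proof}

\subsection{}\label{ss:dimension}
The next lemma recovers dimensions from the $Q_u$. It is a variant of the dimension polynomials of \cite[Section 6]{BMR}.

\begin{lemma}\label{lem:dim}
There are a finite set $\Upsilon$ of words in $S_a$, and rational polynomials $q_u$, $u\in\Upsilon$, on $\X\otimes\mathbb Q$ of degree at most $d$, all independent of $p$, with the following property. For $\mu\in\overline C$ and every finite-dimensional $U_e$-module $S$ in the block $\mu$,
\[
|W_\mu|\dim S=p^d\sum_{u\in\Upsilon}q_u\Big(\frac{\mu+\rho}p\Big)\dim\Hom(Q_u,T_\mu^\kappa S).
\]
In particular, with $Q=\bigoplus_{u\in\Upsilon}Q_u$, the module $T_\kappa^\mu Q$ is a projective generator of the block $\mu$.
\end{lemma}
\begin{proof}
Consider the rational Grothendieck group of finite-dimensional modules with generalized $p$-character $e$. A \emph{coherent family} is a map $g$ from $\X$ to this group such that
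\begin{itemize}
\item $g(\eta)$ lies in the block $\eta$, and $[F]\,g(\eta)=\sum_\nu\dim F_\nu\cdot g(\eta+\nu)$ for all $F$;
\item $\dim g(\eta)$ is a polynomial in $\eta$ of degree at most $d$.
\end{itemize}
If $g$ is coherent and $w\in W_a$, then so is $\eta\mapsto g(w\bullet\eta)$. The formulas \eqref{eq:translate} hold for $w\in W_a$ with $g$ in place of $\Delta$, with the same proof.

Let $\widetilde{\mathcal D}$ be the sheaf of universal twisted differential operators on the flag variety. One has $R\Gamma(\widetilde{\mathcal D})=U\otimes_Zk[\ft^*]$ by \cite[Proposition 3.4.1]{BMR}. Let $\mathcal L$ be the summand of $\widetilde{\mathcal D}\otimes^L_US$ on which $\ft$ has generalized weight $\mu$. This is a bounded complex. Its cohomology is supported on a Springer fiber, so it is coherent on the flag variety. Let $g_0(\eta)$ be the class of $R\Gamma(\mathcal L\otimes\mathscr O(\eta-\mu))$. The filtration of $F\otimes\mathscr O$ by line bundles and the polynomiality of Euler characteristics show that $g_0$ is coherent. We have $g_0(\mu)=[S\otimes_{Z_\mu}R]=|W_\mu|[S]$. Put
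\[
g(\eta)=|W_\mu|^{-1}\sum_{z\in W_\mu}g_0(z\bullet\eta).
\]
Then $g(\kappa)=[T_\mu^\kappa S]$ and $g(\mu)=|W_\mu|[S]$.

For $u=(s_1,\dots,s_n)$, adjunction and \eqref{eq:translate} give
\[
\dim\Hom(Q_u,T_\mu^\kappa S)=p^{-d}\sum_{i_1,\dots,i_n\in\{0,1\}}\dim g\big(s_1^{i_1}\cdots s_n^{i_n}\bullet(-\rho)\big).
\]
The products $(1+s_1)\cdots(1+s_n)$ span $\mathbb ZW_a$. So the value at any $\xi\in\mathbb Z\Phi$ of the polynomial $\xi\mapsto p^{-d}\dim g(-\rho+p\xi)$ is a fixed linear combination of these dimensions. A polynomial of degree at most $d$ is recovered by interpolation from its values on a fixed finite subset of $\mathbb Z\Phi$. Evaluating it at $\xi=(\mu+\rho)/p$ gives the formula. The last assertion follows by adjunction.
\end{proof}

\section{Independence of $p$}\label{sec:main}

\subsection{}
We return to the notation of Sections \ref{ss:operator}--\ref{ss:types}, and come to the main theorem.

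\begin{theorem}\label{thm:main}
Let $\G$ be an algebraic supergroup over $\mathbb Z$ with split reductive even part $G$, and fix $(L,e)$. There are a finite set of conditions and an integer $p_0$ with the following property. For each class of parameters with $p>p_0$ on which these conditions have constant values, there are
\begin{itemize}
\item an integer $r\geq0$ and an integer matrix $(c_{ij})$ of size $r$, and
\item polynomials $\mathsf d_j^0,\mathsf d_j^1\in\mathbb Q[p,\lambda]$, $1\leq j\leq r$, whose degrees are at most the number of positive roots of $G$,
\end{itemize}
such that for every $x=(p,\lambda,\zeta)$ in the class we can write $\Irr(x)=\{S_1,\dots,S_r\}$, with distinct $S_j$, so that the following hold.
\begin{enumerate}
\item The even and the odd part of $S_j$ have dimensions $\mathsf d^0_j(p,\lambda)$ and $\mathsf d^1_j(p,\lambda)$.
\item $S_j$ occurs $c_{ij}$ times in the projective cover of $S_i$ over $U_\chi(\g)$.
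\end{enumerate}
\end{theorem}

By Lemma \ref{lem:compact} it suffices to find such data near each infinite type. We fix an infinite type $\tau$, and shrink its neighborhood finitely many times.

\subsection{}\label{ss:alcove}
We first match the letters over $\C$ with letters over $k$.

Let $J$ be the set of $s\in S_a$ such that $a_s(\lambda)$ is constant near $\tau$. Each of the other $a_s(\lambda)$ exceeds any given bound near $\tau$. On each component of the affine diagram, a positive combination of the $a_s$ equals $p$. So $J$ contains no whole component. Hence it generates a finite group $W_J$, and the linear parts of the $a_s$, $s\in J$, are independent. They are coroots, and so are primitive. We can therefore choose fixed $\gamma,\nu_s\in\X$ such that, near $\tau$,
\[
\kappa:=\lambda+\gamma\in C,\qquad\mu_s:=\kappa+\nu_s\in\overline C\ \text{ has stabilizer }\{1,s\}\quad(s\in J).
\]
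For $s\notin J$ we choose $\mu_s$ arbitrarily. Put $\kappa_\tau=\lambda_\tau+\gamma\in\ft^*_\C$.

Suppose that $\langle\kappa_\tau+\rho,\alpha^\vee\rangle$ is an integer, where $\alpha>0$. Since $0<\langle\kappa+\rho,\alpha^\vee\rangle<p$, either $\langle\kappa+\rho,\alpha^\vee\rangle$ or $p-\langle\kappa+\rho,\alpha^\vee\rangle$ is a positive constant near $\tau$. This affine root is a non-negative combination of the $a_s$, so it involves only $s\in J$. It follows that $\kappa_\tau$ is regular, and that the walls of its chamber correspond to $J$.

Let $W_\tau$ be the group of all $w\in W_e$ such that $w\bullet\kappa-\kappa$ is constant near $\tau$. It contains $J$ and no non-trivial translation, so it injects into $W$. Suppose that $\bar w\bullet\kappa_\tau=\kappa_\tau+\nu$, where $\bar w\in W$ and $\nu\in\X$. Then $t_\eta\bar w\bullet\kappa=\kappa+\nu$ near $\tau$ for some $\eta$. This $\eta$ lies in a fixed finite set, so it is determined by $\tau$. Thus $\bar w$ lifts to $W_\tau$. If $\kappa_\tau+\nu$ is in the chamber of $\kappa_\tau$, the lift is in $\Omega$.

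Consequently the letters of $\kappa_\tau$ are the images of the elements of $J\cup(\Omega\cap W_\tau)$. We define their bimodules $\Theta_\sigma$ over $\C$ using the weights $\kappa_\tau+\nu_s$.

\subsection{}
Next we carry the operator $a$ through the Kac--Weisfeiler equivalence.

\begin{lemma}\label{lem:levi}
There is an element $a'\in(\Hom(V\otimes E,E)\otimes U(\fl))^L$ over $\C$ such that the following holds near $\tau$. For $M$ in the block of $x$, make $E\otimes M$ a $V$-module over $\fl$ by the specialization of $a'$. Then $\Ind_\chi$ is an equivalence from the category of subquotients of this $V$-module to the category of subquotients of the supermodule $I(\Ind_\chi M)$. It respects the parity decompositions.
\end{lemma}
\begin{proof}
Let $\X_G$ be the character group of the maximal torus of $G$, and $\rho_G$ the half sum of its positive roots. Put $\vartheta=\lambda_\tau+\zeta_\tau+\rho_G$. Suppose that $w\vartheta-\vartheta\in\X_G$ for an element $w$ of the Weyl group of $G$. The same relation then holds near $\tau$. Applying the Artin--Schreier map, we see that $w$ fixes the semisimple part of $\chi$, so that $w\in W$. Hence
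\begin{equation}\label{eq:separate}
\text{conjugate elements of $\vartheta+\X_G$ have the same restriction to $\fz$.}
\end{equation}

Call an $\fl_\C$-module \emph{admissible} if $\fz$ acts semisimply, and the center of $U(\fl)$ acts through a finite-dimensional quotient whose $\rho_G$-shifted characters lie in $\vartheta+\X_G$. This class is stable under tensoring with finite-dimensional $L$-modules. Put $\Ind N=U(\g_0)\otimes_{U(\fl\oplus\fu)}N$.

Let $N$ be admissible with a single $\fz$-weight, and let $F$ be a $G$-module with $\fz$-weight spaces $F_j$. Then $F\otimes\Ind N$ has a filtration with quotients $\Ind(F_j\otimes N)$. By \eqref{eq:separate} these quotients have disjoint sets of central characters, so the filtration splits uniquely. This gives natural isomorphisms
\[
\varphi_F:\Ind(F\otimes N)\simeq F\otimes\Ind N
\]
for all admissible $N$. Again by \eqref{eq:separate}, a $\fu$-invariant vector of $\Ind N$ lies in $N$. Hence $\Ind$ is fully faithful on admissible modules.

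Let $N_0$ be the quotient of $U(\fl)$ on which $\fz$ acts by $\zeta_\tau$, and in which the $|W|$-th power of the maximal ideal of $Z$ at $\lambda_\tau$ is set to zero. Through $\varphi_E$ and $\varphi_V$, the operator $a$ on $E\otimes\Ind N_0$ becomes $\Ind(a')$ for a unique map $a':V\otimes E\otimes N_0\to E\otimes N_0$. By naturality $a'$ commutes with right multiplication. So it is an $L$-invariant element of $\Hom(V\otimes E,E)\otimes N_0$, and we lift it to $U(\fl)$. By naturality in $F$, the two trivial summands of $V$ act as before.

We have used $\varphi_E$ on $N_0$, and $\varphi_V$ on the modules killed by the annihilator of $E\otimes N_0$ in the center. Each is given by one isomorphism of finitely presented bimodules. So these isomorphisms, and the identity defining $a'$, specialize near $\tau$. Every $M$ in the block of $x$ is a module over the specialization of $N_0$, because $Z_\lambda/R^W_+Z_\lambda$ has dimension at most $|W|$.

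Finally, $\Ind_\chi$ is the reduction of $\Ind$ at $\chi$, and this reduction commutes with $F\otimes-$. We obtain $E\otimes\Ind_\chi M\simeq\Ind_\chi(E\otimes M)$, and natural isomorphisms $V\otimes\Ind_\chi N\simeq\Ind_\chi(V\otimes N)$ for the subquotients $N$ of $E\otimes M$. They carry $a$ to $\Ind_\chi(a')$. Since $\Ind_\chi$ is an equivalence, the lemma follows.
\end{proof}

We now substitute $\zeta$ for the action of $\fz$ on $M$, and add $\fz$ to the space $V$ of operators. Then $E\otimes M$ becomes a $V$-module over $U_e$, with the same subquotients and maps. Its operator is the specialization of an element of $(\Hom(V\otimes E,E)\otimes U)^H$ over $\C$, which we still denote by $a'$.

\subsection{}\label{ss:test}
Take the projective generator $M=T_\kappa^\lambda Q$ given by Lemma \ref{lem:dim}, and put $N=E\otimes M$. The corresponding supermodule $I(\Ind_\chi M)$ is projective over $U_\chi(\g)$. By Frobenius reciprocity, its simple quotients are exactly the members of $\Irr(x)$.

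The central characters of $N$ have the form $\kappa+\nu$, with $\nu$ in a fixed finite set. Using $W_J$, we can move each of them into $\overline C$, keeping $\nu$ constant near $\tau$. Thus there is a finite set $\Xi\ni-\gamma$ such that, near $\tau$, the weights $\kappa+\nu$, $\nu\in\Xi$, lie in $\overline C$, have constant stabilizers, and represent distinct blocks which include those of $N$. Put
\[
D=\bigoplus_{\nu\in\Xi}D_\nu,\qquad P=D\otimes Q,\qquad
\mathcal M=\Hom(P,N),\qquad\mathcal A=\Hom(P,V\otimes P).
\]
By Lemma \ref{lem:dim}, $P$ is projective and generates these blocks. For any $V$-module $S$ with operator $a'$, the space $\mathcal A$ acts on $\Hom(P,S)$ by
\[
\alpha*\phi=a'\circ(1\otimes\phi)\circ\alpha .
\]
Since one vector of $V$ acts as the identity, this action includes that of $\End(P)$.

\begin{lemma}\label{lem:morita}
$\Hom(P,-)$ gives a bijection from the $V$-submodules of $N$ to the $\mathcal A$-stable subspaces of $\mathcal M$. It is fully faithful on subquotients of $N$.
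\end{lemma}
\begin{proof}
For $U_e$-modules and $\End(P)$-modules this is Morita theory. Let $S$ be a module in the blocks of $N$, and choose a surjection $P^n\to S$. Then $V\otimes P^n\to V\otimes S$ is surjective. By projectivity, $\Hom(P,V\otimes S)$ is spanned by the maps $(1\otimes\phi)\circ\alpha$. Moreover, a map into a subquotient of $N$ is zero if $\Hom(P,-)$ kills it. Apply this to $V\otimes S\to N/S$, for a submodule $S$; and to $a'\circ(1\otimes g)-g\circ a'$, for a module map $g$ between subquotients.
\end{proof}

Decompose $E=\bigoplus_jE_j$ according to parity and $\fz$-weight. Every subquotient $S$ of the $V$-module $N$ decomposes accordingly. Let $S_{j,\nu}$ be the component of $S_j$ in the block $\kappa+\nu$, and put
\begin{equation}\label{eq:numbers}
n_S(j,\nu,u)=\dim\Hom(D_\nu\otimes Q_u,S_{j,\nu})=\dim\Hom(Q_u,T_{\kappa+\nu}^\kappa S_{j,\nu}).
\end{equation}
This is the rank on $\Hom(P,S)$ of an idempotent $\varepsilon_{j,\nu,u}$ of $\mathcal M$.

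\begin{prop}\label{prop:key}
There are a finitely generated ring $\Lambda\subset\C$, finite $\Lambda$-modules $\mathcal M_\tau$ and $\mathcal A_\tau$, a map $\mathcal A_\tau\otimes\mathcal M_\tau\to\mathcal M_\tau$ and idempotents of $\mathcal M_\tau$, whose specializations at every $x$ near $\tau$ are isomorphic to $\mathcal M$, $\mathcal A$, the action $*$ and the $\varepsilon_{j,\nu,u}$.
\end{prop}
\begin{proof}
Consider the objects
\[
X={}_\kappa(D^*\otimes V\otimes D)_\kappa,\qquad Y={}_\kappa(D^*\otimes E)_\lambda\,T_\kappa^\lambda
\]
of $\mathcal B_\kappa$. By adjunction, $\mathcal A=\Hom(Q,XQ)$ and $\mathcal M=\Hom(Q,YQ)$. The contraction of $D\otimes D^*$, followed by $a'$, defines a morphism $b:XY\to Y$, and
\[
\alpha*\phi=b_Q\circ X(\phi)\circ\alpha .
\]
The idempotent $\varepsilon_{j,\nu,u}$ is the product of the projection to $Q_u$ and an endomorphism $\varepsilon_{j,\nu}$ of $Y$. The same formulas define $X$, $Y$, $b$ and $\varepsilon_{j,\nu}$ over $\C$, in $\mathcal B_{\kappa_\tau}$.

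\emph{Step 1: the data over $\C$.} By Proposition \ref{prop:BG}, choose sums of words $X'$, $Y'$ of which $X$, $Y$ are summands. By Section \ref{ss:alcove} their letters lie in $W_\tau$. We obtain finitely many morphisms $f$ between words: the matrix entries of the idempotents defining $X$ and $Y$, of $b$, and of the $\varepsilon_{j,\nu}$. Fix isomorphisms $\Wh(\Theta_\sigma)\simeq B_\sigma$ over $\C$, by Lemma \ref{lem:Wh} (2). For each $f:\Theta_v\to\Theta_{v'}$ write
\[
\Wh(f)=\sum_ic_ir_i,\qquad r_i\in R,
\]
where the $c_i$ are homogeneous generators of $\Hom(B^\ZZ_v,B^\ZZ_{v'})$. By Lemma \ref{lem:basechange} (2), the $c_i$ extend to maps of kernels over $\ZZ$, and they remain generators over $k$ for large $p$.

All homogeneous maps of sufficiently high degree lie in $R^W_+\Hom(B_v,B_{v'})$. So we can choose $n\geq1$, independent of $p$, such that with $\mathfrak I=(R^W_+)^nR$,
\begin{equation}\label{eq:AR}
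\text{a map $B_v\to B_{v'}$ which vanishes modulo $\mathfrak I$ lies in $R^W_+\Hom(B_v,B_{v'})$.}
\end{equation}
Let $\tilde f$ be the map of kernels $\sum_ic_ir_i$, with each $r_i$ replaced by a polynomial congruent to it modulo $\mathfrak I$.

\emph{Step 2: specialization.} Since $R^W$ acts centrally, reduction modulo $\mathfrak I$ is compatible with tensor products. As $\kappa_\tau$ is regular, $Z\to R/\mathfrak I$ is surjective. So modulo $\mathfrak I$, all our morphisms are represented by elements of spaces $(\Hom(F,F')\otimes U)^H$. The morphisms, the splittings, the isomorphisms $\Wh(\Theta_\sigma)\simeq B_\sigma$ and the identities between them are therefore, modulo $\mathfrak I$, defined over some $\Lambda$. We also include in $\Lambda$ the coefficients of the $\tilde f$.

Near $\tau$, the finitely many distinct central characters involved remain distinct. Hence the central projections specialize to the central projections. Also $\mathfrak m^p\subset\mathfrak I$, so the two identifications of Section \ref{ss:completions} agree modulo $\mathfrak I$. It follows that $X$, $Y$, $b$, $\varepsilon_{j,\nu}$ and the $\Theta_\sigma$ specialize, modulo $\mathfrak I$, to their namesakes over $k$. Lift the specialization of each $f$ to a morphism $f_k$ of $\mathcal B_\kappa$. Since $\mathfrak I$ kills all $U_e$-modules in the block $\kappa$, the $f_k$ cut $XQ$ and $YQ$ out of $X'Q$ and $Y'Q$, and induce $b$ and the $\varepsilon_{j,\nu}$ on them.

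\emph{Step 3: passage to the model.} By Lemma \ref{lem:Wh} (1), the isomorphisms $\Wh(\Theta_\sigma)\simeq B_\sigma$ specialize modulo $\mathfrak I$. Over $k$, $\Wh(\Theta_\sigma)$ is free of rank one over the local ring $B_\sigma$, by Lemma \ref{lem:Wh} (2). So the specialized isomorphisms lift to isomorphisms over $R$. For the other letters occurring in $Q$ we choose isomorphisms arbitrarily. We use these choices in Theorem \ref{thm:model}.

By Theorem \ref{thm:model} (1) and Lemma \ref{lem:Wh} (1), the slice of $\Loc(f_k)$ is congruent modulo $\mathfrak I$ to the slice of the specialization of $\tilde f$. By \eqref{eq:AR} and Lemma \ref{lem:descent}, these two maps of kernels differ by a sum of maps of kernels multiplied by elements of $R^W_+$. Such a sum acts as zero on the fiber at $e$. Thus under Theorem \ref{thm:model} (3), $f_k$ acts on $\mathcal K_e\otimes k$ as the specialization of $\tilde f$.

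Finally, regard $Q$, $X'Q$ and $Y'Q$ as sums of words in the category $\mathcal K_e\otimes\Lambda$. Define $\mathcal A_\tau$, $\mathcal M_\tau$, the action and the idempotents by the formulas at the beginning of the proof, with the $\tilde f$ in place of the $f$. After enlarging $\Lambda$, the required idempotent relations hold over $\Lambda$, since they hold over $\C$. These data do not depend on $x$, and we have shown that they have the required specializations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Decompose $\mathcal M_\tau\otimes\C$ into indecomposable modules for the operators $\mathcal A_\tau$, and choose a composition series in each summand. Simplicity, indecomposability, the existence of isomorphisms and of surjections, and the ranks of idempotents are constructible conditions. So after enlarging $\Lambda$ they are preserved by every specialization.

By Lemmas \ref{lem:levi} and \ref{lem:morita} and Proposition \ref{prop:key}, the following are then constant near $\tau$: the isomorphism pattern of the composition factors $S$ of $I(\Ind_\chi M)$, their multiplicities in its indecomposable summands, the tops of these summands, and the numbers \eqref{eq:numbers}. The tops are the members of $\Irr(x)$, and the summands are their projective covers. This gives $r$ and $(c_{ij})$.

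By Lemma \ref{lem:dim}, the part of parity $i$ of the supermodule corresponding to $S$ has dimension
\[
p^{\,d+\dim\fu}\sum_{j}\sum_{\nu\in\Xi}\sum_{u\in\Upsilon}\frac{n_S(j,\nu,u)}{|W_{\kappa+\nu}|}\;q_u\Big(\frac{\lambda+\gamma+\nu+\rho}{p}\Big),
\]
where $j$ runs over the indices of parity $i$. This is a fixed polynomial in $(p,\lambda)$ of degree at most $d+\dim\fu$, which is the number of positive roots of $G$. Lemma \ref{lem:compact} completes the proof.
\end{proof}

\subsection{}
We end with two remarks on the scope of the theorem.

\begin{rem}\label{rem:nonlinear}
When $\g_1=0$, the dimensions depend only on $(L,e)$ and on the facet of $\lambda$, through the polynomials of \cite{BMR,BM}. In the super case non-linear conditions are needed. Let $G=\mathbb G_m^4$ act trivially on $\g_1=\{y\in\mathbb Z^4:\sum y_i=0\}$, with $[y,y']=2(y_iy'_i)_i$. This is the centralizer of the diagonal torus in the subsupergroup of $Q(4)$ on which the odd trace vanishes. The members of $\Irr(x)$ are the simple supermodules over the Clifford algebra of the form $\sum\zeta_iy_i^2$ on $\g_1$. If all $\zeta_i$ are non-zero, their dimension is $4$ when $\sum\zeta_i^{-1}\neq0$, and $2$ otherwise.
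\end{rem}

\begin{rem}
Apart from Frobenius reciprocity, the proof uses the supergroup only through the operator $a$. This has two consequences.

(1) The structure constants of $\g$ may be polynomials in further variables, which are then treated as additional coordinates of $\zeta$. So the theorem holds uniformly for the family $D(2,1;\alpha)$, $\alpha\in k$.

(2) Suppose that the even part is $G\ltimes F$ with $F$ unipotent, as for the Chevalley $\mathbb Z$-supergroups of Cartan type \cite[Section 6.3]{MS}. Suppose also that $\chi$ vanishes on $\Lie(F)$. Up to parity, every simple $U_\chi(\g)$-supermodule is then a quotient of $I(M)$ for some $U_\chi(\Lie(G))$-module $M$. Add $\Lie(F)$ to $V$, and replace $\Irr(x)$ by the set of composition factors of the $I(M)$ with $M$ in the block of $x$. The same proof gives the assertions of Theorem \ref{thm:main} on their number and their dimensions. We have not treated $p$-characters which are non-zero on $\Lie(F)$.
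\end{rem}

\end{document}
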